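\documentclass[10pt,reqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof that coated inclusions neutral to two fields in the plane are confocal ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang and Lee proved that a planar core-shell inclusion which leaves two independent uniform fields undisturbed is bounded by confocal ellipses. We give a short proof of their theorem, for Lipschitz boundaries, an anisotropic matrix and any core conductivity in $[0,\infty]$. The equations of the two ellipses are read off from one holomorphic function which is real on the boundary of the shell and therefore constant. No layer potentials, Newtonian potentials, conformal mappings or Laurent series are needed.
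\end{abstract}

\section{Introduction}

This note gives a simpler proof of the theorem of Kang and Lee \cite{KL} on the shape of neutral coated inclusions in two dimensions.

Let $D$ and $\Omega$ be bounded Lipschitz domains in $\Rbb^2$ with $\overline D\subset\Omega$. We call $D$ the core, $S:=\Omega\setminus\overline D$ the shell and $M:=\Rbb^2\setminus\overline\Omega$ the matrix. The conductivity $\sigma$ equals a scalar $\sigma_c\in[0,\infty]$ in $D$, a scalar $\sigma_s\in(0,\infty)$ in $S$, and a constant symmetric positive definite matrix $\sigma_m$ in $M$. Given a linear function $h$, the electric potential (or anti-plane displacement) $u$ solves
\begin{equation}\label{trans}
\begin{cases}
\nabla\cdot\sigma\nabla u=0 & \text{in } \Rbb^2,\\
u(x)-h(x)=O(|x|^{-1}) & \text{as } |x|\to\infty .
\end{cases}
\end{equation}
The inclusion is \emph{neutral} to the field $-\nabla h$ if $u=h$ throughout $M$.

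With suitable conductivities, concentric disks are neutral to every uniform field, and so are confocal ellipses \cite{kerker}. Such inclusions are the building blocks of the assemblages of Hashin \cite{hashin} in the theory of composites (see \cite{milton}), and their multi-coated analogues are used to improve near-cloaking \cite{AKLL}.

Many other shapes are neutral to one field \cite{JM,MS}, but two fields force confocal ellipses. Milton and Serkov \cite{MS} proved this for $\sigma_c=0$ or $\infty$, and Kang and Lee \cite{KL} for all $\sigma_c$. The proof in \cite{KL} compares the layer potentials of the given medium and of its dual to show that the field in the core is uniform. It then passes through Newtonian potentials to a free boundary problem, which it solves by mapping the shell conformally onto an annulus and comparing Laurent coefficients. The later accounts \cite{EFJKLS,JKLS} refer to these two proofs, and we know of no other. For the three-dimensional problem see \cite{JKLS,KLS}.

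The statement is as follows. Concentric disks count as confocal ellipses.

\begin{theorem}[Kang and Lee]\label{main}
Suppose that $\sigma_c\ne\sigma_s$ and that the shell is connected. If the inclusion is neutral to $-\nabla x_1$ and $-\nabla x_2$, then $D$ and $\Omega$ are confocal ellipses.
\end{theorem}

The two assumptions in the first sentence are tacit in \cite{KL}, where one divides by $\sigma_c-\sigma_s$ and the shell is treated as doubly connected. Neither can be omitted. If all three conductivities agree, every shape is neutral. If a small central disk in the insulating core of a neutral coated disk is replaced by shell material, the inclusion remains neutral although its core is now an annulus.

The idea of the proof is that neutrality extends the coordinate functions $x_1,x_2$ from $\p\Omega$ to holomorphic functions $X_1,X_2$ in the shell, and that these are linear on $\p D$. So the imaginary parts of $X_1^2$ and $X_2^2$ vanish on $\p\Omega$ and are multiples of $x_1x_2$ on $\p D$. Some combination $A_1X_1^2+A_2X_2^2$ is then real on the whole boundary of the shell, hence constant, and this one identity is the equation of both ellipses.

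Several ingredients have earlier sources. The plan of first proving uniformity in the core is that of \cite{KL}. Complex potentials with linear boundary values were used for this problem in \cite{MS} (see also \cite{LM}), and their Beltrami equation is classical (see \cite{AP}). The normalization in \eqref{defX} appears in Kang, Lee and Sakaguchi \cite{KLS}. For an isotropic matrix they also obtain concentric balls from harmonic functions vanishing on both boundaries, namely angular derivatives. Finding a polynomial relation between holomorphic functions with real boundary values by counting coefficients is a device of Aharonov and Shapiro \cite{AS} from the theory of quadrature domains (see also \cite{verma}). What we add is the direct derivation in Section~\ref{sec:core} and the quadratic identity in Section~\ref{sec:free}.

Section~\ref{sec:pot} introduces the complex potentials, Section~\ref{sec:core} shows that they are affine in the core, and Section~\ref{sec:free} completes the proof.

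\section{Complex potential representations of solutions}\label{sec:pot}

From now on the hypotheses of Theorem~\ref{main} are in force. We write $z=x_1+ix_2$, $\p=\frac12(\p_1-i\p_2)$ and $\dbar=\frac12(\p_1+i\p_2)$. By linearity the inclusion is neutral to all uniform fields. So, after rotating the axes and dividing $\sigma$ by $\sigma_s$, we may assume that
\[
\sigma_c=k\ne1,\qquad \sigma_s=1,\qquad \sigma_m=\operatorname{diag}(m_1,m_2).
\]

A solution $u$ of \eqref{trans} lies in $H^1_{\rm loc}(\Rbb^2)$, and its current $J=\sigma\nabla u$ is divergence free in $\Rbb^2$. The extreme values of $k$ have their usual meaning. If $k=0$, then $J=0$ in $D$, and we extend $u$ harmonically into $D$. If $k=\infty$, then $u$ is constant in $D$ and the total flux through $\p D$ is zero, and we extend $J$ into $D$ as the gradient of the harmonic function with the same normal flux.

In every case there is a stream function $v\in H^1_{\rm loc}(\Rbb^2)$ with $\nabla v=(-J_2,J_1)$, and both $u$ and $v$ are harmonic in $D$. The function $F=u+iv$ is holomorphic in $S$ and satisfies
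\[
\dbar F=\mu\,\overline{\p F}\quad\text{in } D,\qquad \mu:=\frac{1-k}{1+k}\ne0,
\]
with $\mu=-1$ if $k=\infty$. Indeed, for finite $k$ we have $\dbar F=(1-k)\dbar u$ and $\p F=(1+k)\p u$ in $D$, while for $k=\infty$ the real part of $F$ is constant in $D$.

Let $u_j,v_j$ correspond to $h=x_j$, and put
\[
F_1:=u_1+iv_1,\qquad F_2:=i(u_2+iv_2).
\]
Then
\begin{equation}\label{beltrami}
\dbar F_1=\mu\,\overline{\p F_1},\qquad \dbar F_2=-\mu\,\overline{\p F_2}\qquad\text{in } D.
\end{equation}
By neutrality, $u_j=x_j$, $\nabla v_1=(0,m_1)$ and $\nabla v_2=(-m_2,0)$ in $M$. Hence, with a suitable choice of the additive constants in $v_1$ and $v_2$,
\begin{equation}\label{outside}
F_1-z=i(m_1-1)x_2,\qquad F_2-z=(m_2-1)x_1
\end{equation}
in the unbounded component of $M$. In any other component of $M$ these formulas hold up to additive constants.

\begin{lemma}\label{unique}
If $H\in H^1_{\rm loc}(\Cbb)$ is harmonic in $D$, holomorphic in $S\cup M$, and zero near infinity, then $H\equiv0$.
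\end{lemma}

\begin{proof}
Since $\p\Omega$ has measure zero, $\dbar H=0$ weakly in $\Cbb\setminus\overline D$, so $H$ is holomorphic there by Weyl's lemma. This set is connected, because each of its components meets the connected set $S$. Thus $H=0$ outside $\overline D$. In $D$, the function $H$ is then harmonic with zero trace, so it vanishes there too.
\end{proof}

\section{The field in the core is uniform}\label{sec:core}

\begin{proposition}\label{prop}
There are functions $X_1,X_2$, holomorphic in $S$ and continuous on $\overline S$, and real constants $p,q,c,d$ such that
\begin{equation}\label{free}
\begin{cases}
X_1+iX_2=z & \text{in } \overline S,\\
\im X_1=\im X_2=0 & \text{on } \p\Omega,\\
\im X_1=px_2+c,\quad \im X_2=-qx_1+d & \text{on } \p D .
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
If $m_j=1$, then \eqref{outside} and Lemma~\ref{unique} give $F_j\equiv z$, which contradicts \eqref{beltrami} since $\mu\ne0$. So we may define, in the whole plane,
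\begin{equation}\label{defX}
X_1:=\frac{F_2-z}{m_2-1},\qquad X_2:=\frac{F_1-z}{i(m_1-1)} .
\end{equation}
By \eqref{outside}, $X_j-x_j$ is locally constant in $M$ and zero near infinity. Lemma~\ref{unique} therefore gives $X_1+iX_2-z\equiv0$.

In terms of $G_j:=F_j/(m_j-1)$, this identity says that $G_1+G_2=\gamma z$ for a real constant $\gamma$. The functions $G_j$ also satisfy \eqref{beltrami}. Applying $\dbar$ and $\p$ to the identity, we get
\[
\p G_1-\p G_2=0,\qquad \p G_1+\p G_2=\gamma\qquad\text{in } D.
\]
Thus $\p G_1=\p G_2=\gamma/2$ in $D$, and by \eqref{beltrami}
\[
G_1=\frac\gamma2(z+\mu\bar z)+\text{const},\qquad
G_2=\frac\gamma2(z-\mu\bar z)+\text{const}\qquad\text{in } D.
\]
In particular, in $D$ the potential $u_j$ is an affine function of $x_j$ alone. Since
\[
\im X_1=\frac{u_2-x_2}{m_2-1},\qquad \im X_2=-\frac{u_1-x_1}{m_1-1},
\]
the second line of \eqref{free} holds in $M$ and the third holds in $D$.

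It remains to see that $X_j$ is continuous across the interfaces. The function $\dbar X_j$ is constant in each of $D$, $S$ and $M$, hence bounded. So in any disk $B$, $X_j$ is the sum of a holomorphic function and the convolution $\frac1{\pi z}*(\chi_B\,\dbar X_j)$, which is continuous.
\end{proof}

\section{Solution of the free boundary problem}\label{sec:free}

\begin{lemma}\label{const}
Let $F$ be holomorphic in $S$ and continuous on $\overline S$. If $\im F$ takes only finitely many values on $\p S$, then $F$ is constant.
\end{lemma}

\begin{proof}
Otherwise $F(S)$ is open, so some horizontal line $L$ meets $F(S)$ and misses $F(\p S)$. Then $L\cap F(S)=L\cap F(\overline S)$ is nonempty, open in $L$, and compact, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first two lines of \eqref{free} give $X_j=x_j$ on $\p\Omega$. So neither $X_1$ nor $X_2$ is constant, and Lemma~\ref{const} shows that $p\ne0$ and $q\ne0$. Moving the origin to the point $(d/q,-c/p)$, and subtracting its coordinates from $X_1$ and $X_2$, we may assume that $c=d=0$. Then \eqref{free} gives $X_j=\ell_j(x)$ on $\p D$, where
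\[
\ell_1(x):=(1-q)x_1+ipx_2,\qquad \ell_2(x):=(1-p)x_2-iqx_1 .
\]

Choose real numbers $A_1,A_2$, not both zero, with $A_1p(1-q)=A_2q(1-p)$. The mixed terms in $A_1\ell_1^2+A_2\ell_2^2$ then cancel, so there are real $B_1,B_2$ such that
\begin{equation}\label{quad}
A_1\ell_1(x)^2+A_2\ell_2(x)^2=B_1x_1^2+B_2x_2^2\qquad\text{for all } x\in\Rbb^2 .
\end{equation}
Hence $A_1X_1^2+A_2X_2^2$ is real on both $\p\Omega$ and $\p D$. By Lemma~\ref{const} it equals a constant $\kappa$, and so
\begin{equation}\label{conics}
A_1x_1^2+A_2x_2^2=\kappa\quad\text{on } \p\Omega,\qquad
B_1x_1^2+B_2x_2^2=\kappa\quad\text{on } \p D .
\end{equation}

If the boundary of a bounded domain $U$ lies on a conic $C$, possibly degenerate, then $U\setminus C$ is a nonempty union of bounded components of $\Rbb^2\setminus C$. This forces $C$ to be an ellipse and $U$ to be its interior. Thus the first equation in \eqref{conics} shows that $\Omega$ is an ellipse and that $\kappa\ne0$. Consequently $(B_1,B_2)\ne(0,0)$, and the second equation shows that $D$ is an ellipse. Dividing by $\kappa$, we may write $A_j=a_j^{-2}$ and $B_j=b_j^{-2}$, where $a_1,a_2$ are the semi-axes of $\Omega$ and $b_1,b_2$ are those of $D$.

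Finally, let $N$ be the complex $2\times2$ matrix which sends $(x_1/b_1,\,x_2/b_2)^T$ to $(\ell_1(x)/a_1,\,\ell_2(x)/a_2)^T$. Identity \eqref{quad} says that $N^TN=I$, and hence $NN^T=I$. The identity $\ell_1+i\ell_2=x_1+ix_2$ says that $(a_1,\,ia_2)N=(b_1,\,ib_2)$. Therefore
\[
b_1^2-b_2^2=(a_1,\,ia_2)\,NN^T\,(a_1,\,ia_2)^T=a_1^2-a_2^2 .
\]
The two ellipses have the same center and the same axes, so they are confocal.
\end{proof}

\end{document}
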